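# The hierarchy of hyperlogics is infinite and has no finite basis

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

Write A < B if A is strictly less expressive than B. Write MPL[E]/∼ for the bisimulation-invariant part of MPL[E].

Coenen, Finkbeiner, Hahn and Hofmann [1], building on [2, 3], proved

HyperLTL < FO[<,E] < HyperQPTL < S1S[E],

HyperCTL\* < MPL[E]/∼ ≤ MPL[E] < MSO[E] = HyperQCTL\*.

Their separation of HyperCTL\* from MPL[E]/∼ uses the knowledge modality. Bozzelli, Maubert and Pinchinat [3] showed that LTL with knowledge is not contained in HyperCTL\*. They also introduced a past-time extension, HyperCTL\*_lp, that expresses knowledge.

Predicate logics matching HyperLTL and HyperQPTL are known [2, 4, 5], as is an asynchronous temporal logic containing FO[<,E] [6]. These results leave open whether finitely many further modalities would restore Kamp's theorem (LTL = FO[<]) or the Moller–Rabinovich theorem (CTL\* = MPL/∼) [7].

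The paper [1] ends with two questions:

- **Q1.** Can E be replaced by other predicates so that the classical equivalences survive?
- **Q2.** Where do HyperKLTL and HyperKCTL\*, the extensions with knowledge, lie in the hierarchy?

We characterise MPL[E]/∼ and refine four of the five strict inclusions of [1] into infinite strict chains. We answer Q2, and we answer Q1 for all predicates that, like E, ignore the labelling.

Let H_r be HyperCTL\* with past operators, general path quantifiers and r registers that store points in time. Let L_r be its linear-time fragment. Let Q_m be FO[<,E] with quantified propositions, at most m of which are free in any subformula. Section 2 gives the definitions.

**Theorem 1.**

(a) HyperCTL\* < HyperKCTL\* ≤ H_0 < H_1 < H_2 < ⋯, and ⋃_r H_r = MPL[E]/∼.

(b) HyperLTL < HyperKLTL ≤ L_0 < L_1 < L_2 < ⋯, and ⋃_r L_r = FO[<,E].

(c) FO[<,E] = Q_0 < Q_1 < Q_2 < ⋯, and ⋃_m Q_m = HyperQPTL. In HyperQPTL itself, m+1 propositional quantifiers are strictly more expressive than m. The corresponding chain on trees, which starts at MPL[E] and lies inside MSO[E], is also strict.

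The number of path variables is unrestricted throughout, and all separations hold on finite Kripke structures. The witness for the new separations in (a) and (b) is

Cover_k := ∀t_1 … ∀t_k ∃π. a(π,t_1) ∧ … ∧ a(π,t_k),

where a(π,t) says that a holds on π at time t. It is expressible in L_{k−1} but not in H_{k−2}. In particular, Cover_2 separates HyperKLTL from FO[<,E], and it separates HyperKCTL\* and HyperCTL\*_lp from MPL[E]/∼. It remains inexpressible if common knowledge is added (Proposition 10).

**Theorem 2 (no finite basis).** No extension of any H_r by finitely many MPL[E]-definable modalities expresses all of FO[<,E]. The modalities may bind path variables.

**Theorem 3 (no substitute for E).** Let |AP| ≥ 2. For every family ℛ of label-independent predicates,

FO[<,ℛ] ≠ HyperLTL, S1S[ℛ] ≠ HyperQPTL, and MPL[ℛ]/∼ ≠ HyperCTL\*.

The paper [1] also proves that satisfiability of existential HyperCTL\* is decidable. It states the same for the ∃\*∀\* fragment, in which no existential quantifier lies in the scope of a universal one in negation normal form. Full HyperCTL\* satisfiability is Σ²₁-complete [8]. We extend the first result of [1] and correct the second.

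**Theorem 4.**

(a) Satisfiability over trees is decidable for prenex sentences of the logic P of Section 2 whose path quantifiers are all existential. Quantifiers over times and sets of times may be interleaved arbitrarily. This covers the existential fragment of every H_r.

(b) Satisfiability of ∃\*∀\* HyperCTL\* is Σ¹₁-complete.

As I recall, undecidability in (b) was already noticed in Hahn's 2021 thesis. The claim here is the exact degree.

**Credit for the method.** Rossman [9] used circuit lower bounds to separate variable hierarchies. Lemma 7 below is a partite form of Amano's hyperclique bound [10] and is not new. I include a short proof along the lines of [9, 11]. The negation of Cover_k is the k-Orthogonal Vectors problem, and its encoding follows [12]. The resulting circuit lower bound for that problem appears in [13] and is strengthened in [14]. The contribution here is the logical results, which to my knowledge are new.

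## 2. The logics

AP is finite. Trees are labelled by subsets of AP, and every node has finite depth and at least one child. A *path* is an infinite branch from the root. Trace sets are nonempty, and their paths are their traces.

### The predicate logic P

P has variables π for paths, t for natural numbers (times), and X for sets of times. It has Boolean connectives and quantifiers of all three sorts. Its atoms are

a(π,t), t < t′, t = t′, X(t), π ≈_t π′.

The last atom, used only on trees, says that the two paths visit the same node at time t. A formula is *linear* if it does not use ≈, and *set-free* if it has no set variables. A linear sentence has the same truth value on a tree and on the tree's trace set.

We use two routine translations (compare [1, 4, 5]).

**(T1)** *Set-free P equals MPL[E] on trees. Set-free linear P equals FO[<,E] on trace sets.*

Represent a node x by a path π_x through it and its depth t_x. Then E(x,y) becomes t_x = t_y, and x < y becomes t_x < t_y ∧ π_x ≈_{t_x} π_y. Equality is similar, and x ∈ π becomes π_x ≈_{t_x} π. On trace sets, use equality of traces, which is definable, in place of ≈. Conversely, represent a time by any point on that level, and a trace by any of its points.

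**(T2)** *Linear P equals HyperQPTL.*

Put the sentence in prenex form. Replace set variables by propositions, and time variables by propositions required to hold exactly once. The atoms and these requirements are LTL formulas. For the converse, write out the semantics.

On trees, P is contained in MSO[E], since a set of nodes can represent the set of its depths.

We also admit the definable operators U_t and S_t as primitives of P. The formula φ U_t ψ holds at t = i if ψ holds at some t = j > i and φ holds at all values strictly between i and j. The operator S_t is its mirror image. The free variables of either formula are t and those of φ and ψ.

The *time width* of a formula is the largest number of free time variables in a subformula. The *set width* is defined likewise. Q_m consists of the linear sentences of set width at most m.

### The temporal logics

The formulas of H_r are

φ ::= ⊤ | a_π | x | ¬φ | φ∨φ | φ U φ | φ S φ | ↓x.φ | ∃π.φ | ∃π′≈π.φ,

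where x ranges over r register names. Formulas are evaluated at a current time, which is 0 for sentences.

- U and S are strict until and since. They define the usual operators X, F and G.
- As in hybrid logic, ↓x stores the current time in x, and the atom x holds exactly at the stored time.
- ∃π ranges over all paths.
- ∃π′≈π ranges over the paths that agree with π up to and including the current time.

L_r omits the last construct.

Writing out the semantics with a variable t for the current time turns ↓x.φ into ∃x(x = t ∧ φ). Hence:

**(T3)** *H_r translates into set-free P with time width at most r+1.*

H_0 contains HyperCTL\* and HyperCTL\*_lp. Let obs_A(π,π′) be the past formula saying that the two paths have agreed on A ⊆ AP up to and including now. The knowledge modality of [1] is

K_{A,π}φ ≡ ∀π′. obs_A(π,π′) → φ[π′/π].

Thus HyperKCTL\* ≤ H_0 and HyperKLTL ≤ L_0.

Put ◇φ = φ ∨ ⊤Uφ ∨ ⊤Sφ, □φ = ¬◇¬φ, and @_xφ = ◇(x ∧ φ). Then Cover_k is expressed in L_{k−1} by

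□↓x_1. ⋯ □↓x_{k−1}. □ ∃π. (a_π ∧ ⋀_{j<k} @_{x_j} a_π).

## 3. Expressive completeness

As is usual for bisimulation characterisations, we duplicate children. The nodes of T^(k) are the pairs (v,c), where v is a node of T and c is a word over [k] = {1,…,k} whose length is the depth of v. The children of (v,c) are the pairs (v′,ci) with v′ a child of v and i ∈ [k]. Labels are inherited from T, so the projection to T is a bisimulation.

Call a formula *guarded* if ≈ occurs only in the form ∃π′(π′ ≈_u π ∧ …).

**Lemma 5.** From a prenex sentence Φ of P with k ≥ 1 path quantifiers one can compute a guarded sentence Φ° such that, for every tree T,

T^(k) ⊨ Φ iff T ⊨ Φ°.

If Φ is set-free, so is Φ°. If all path quantifiers of Φ are existential, then ∃π and ≈ occur only positively in Φ°.

*Proof.* Let π_1,…,π_k be the path variables in order of quantification, and write ∀π as ¬∃π¬.

A *description* D is a symmetric family of quantifier-free time formulas D_{hi}(t), one for each pair of path variables in scope, with D_{ii} = ⊤. These formulas may contain auxiliary time variables. D is *correct* for an assignment in T^(k) if D_{hi}(t) is equivalent to π_h ≈_t π_i for all h, i and t.

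For each subformula θ we define θ^D. The translation replaces π_h ≈_t π_i by D_{hi}(t) and leaves the other atoms unchanged. It commutes with connectives, with time and set quantifiers, and with ∃π_1. For j ≥ 2, take a fresh time variable u and set

(∃π_j θ)^D = ⋁_{i<j} ( θ^{D[i]}[π_i/π_j] ∨ ∃u ∃π_j (π_j ≈_u π_i ∧ θ^{D[i,u]}) ).

Here D[i] and D[i,u] extend D by the following entries, for h < j:

D[i]_{jh}(t) = D_{ih}(t), D[i,u]_{jh}(t) = (t ≤ u ∧ D_{ih}(t)).

We claim that if D is correct for σ, then θ holds in T^(k) under σ iff θ^D holds in T under the projection of σ. We use induction on θ. Only the case ∃π_j with j ≥ 2 needs an argument. Let p_1,…,p_{j−1} be the paths already assigned.

Suppose p_j is a witness in T^(k). If p_j = p_i for some i < j, then D[i] is correct and the first disjunct holds. Otherwise, let u be the last time at which p_j meets one of the earlier paths, say p_i. Then D[i,u] is correct and the second disjunct holds.

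Conversely, if the first disjunct holds, take p_j = p_i. Suppose the second holds, with time u and path p of T. Lift p to T^(k) by following p_i through time u. At time u+1, choose an index in [k] that none of p_1,…,p_{j−1} uses at that time. This is possible because j−1 < k. Continue with arbitrary indices. Then D[i,u] is correct, so the lifted path is a witness.

Let Φ° be the translation of Φ under the empty description. The syntactic claims follow from the definition. ∎

**Proposition 6.** ⋃_r H_r = MPL[E]/∼ and ⋃_r L_r = FO[<,E]. The first equality also holds relative to finitely branching trees, and relative to unfoldings of finite Kripke structures.

*Proof.* By (T1) and (T3), H_r ≤ MPL[E] and L_r ≤ FO[<,E].

To see that H_r is bisimulation invariant, fix a bisimulation between two trees. Call two paths related if they are related at every time. Every path has a related path. Moreover, suppose p and p′ are related and q agrees with p through time i. Then q has a related path that agrees with p′ through time i. Invariance follows by induction on formulas.

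For the converse, let Φ be a bisimulation-invariant set-free sentence. By Lemma 5,

T ⊨ Φ iff T^(k) ⊨ Φ iff T ⊨ Φ°.

Translate the guarded sentence Φ° into temporal logic, treating its time variables as registers:

- a(π,x) becomes @_x a_π;
- x < y becomes @_x(⊤ U y), and x = y becomes @_x y;
- ∃x θ becomes ◇↓x.θ;
- ∃π′(π′ ≈_u π ∧ θ) becomes @_u ∃π′≈π.θ;
- connectives and unguarded path quantifiers are unchanged.

By induction, each translated formula has the truth value of the original at every current time. A linear sentence is already guarded and translates into some L_r. Finally, both restricted classes of trees are closed under T ↦ T^(k). ∎

## 4. A circuit lower bound

Circuits have NOT gates and unbounded fan-in AND and OR gates. Size counts gates and wires.

A *λ-restriction* leaves each variable free with probability λ and otherwise gives it a uniformly random value, independently for all variables. Håstad's switching lemma [15] gives an absolute constant C with the following property. Under a λ-restriction, a DNF or CNF of width h has decision-tree depth greater than h with probability at most (Cλh)^h. We use this standard consequence.

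**(SW)** *For all d, A and γ > 0 there is J such that the following holds for large s. Suppose f has a depth-d circuit of size at most s^A, and λ ≤ s^(−γ). Then under a λ-restriction, f depends on more than J variables with probability at most s^(−A).*

Indeed, apply d successive λ^(1/d)-restrictions, one for each layer. The total failure probability is at most s^A (Ch s^(−γ/d))^h. Choose the constant h large enough and put J = 2^h.

Let I = [K]^ℓ. For e ∈ I, let V(e) be its set of entries. For F ⊆ I, let V(F) = ⋃_{e∈F} V(e). Take a Boolean variable z_{e,u} for each e ∈ I and each map u: V(e) → [s]. For α ∈ [s]^K, put

F_α = { z_{e,α|V(e)} : e ∈ F }.

Define CL(z) = 1 iff there is an α for which all variables in I_α are 1.

**Lemma 7** (after [9, 10, 11])**.** For every δ ∈ (0,1) there is ℓ with the following property. For all K ≥ 2 and all d, if s is large enough, no depth-d circuit of size at most s^((1−δ)K) computes CL.

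*Proof.* Let η = δ/64. Choose ℓ with η^(1/ℓ) ≥ 1 − δ/4 and η2^ℓ ≥ 1. Put p = s^(−4K/|I|) and q = p². Let G set each variable to 1 independently with probability p. Let α ∈ [s]^K be uniform and independent of G.

Suppose such a circuit exists. Replace every AND and OR gate by a chain of binary gates. The new circuit has at most s^((1−δ)K) gates. Each of them computes a function that has a depth-d circuit of size at most s^K.

For a gate g and F ⊆ I, let D(g,F) be the following event: after the variables outside F_α are fixed according to G, the gate g depends on every variable in F_α.

*Step 1. For a constant J,*

Pr[D(g,F)] ≤ (2^J + 1) s^(−|V(F)|) q^(−|F|). (1)

Put each variable into a set R independently with probability q. Let ρ be the restriction that fixes the variables outside R according to G.

We can also sample ρ in two stages. First keep each variable with probability μ = q + 2(1−q)p, and set it to 0 otherwise. Then apply a (q/μ)-restriction. For large s we have μ ≤ 1 and q/μ ≤ p. By (SW), the set Z of variables on which g|ρ depends has size at most J, except with probability at most s^(−K).

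The set F_α is uniform over s^|V(F)| distinct sets and is independent of ρ. Hence

Pr[F_α ⊆ Z] ≤ 2^J s^(−|V(F)|) + s^(−K).

If D(g,F) holds and F_α ⊆ R, then F_α ⊆ Z. Since R is independent of (G,α), we get Pr[D(g,F)] q^|F| ≤ Pr[F_α ⊆ Z]. This proves (1).

*Step 2. With probability 1 − o(1), some event D(g,F) holds with η|I| < |F| ≤ 2η|I|.*

Except with probability at most s^K 2^|I| p^(|I|/2) = o(1), the assignment G has fewer than |I|/2 ones in every set I_β. Assume this, and fix the variables outside I_α according to G. Let F(g) be the set of e ∈ I such that g still depends on z_{e,α|V(e)}.

The output gate satisfies |F(out)| > |I|/2. Suppose not. Set the variables of F(out)_α to 1 and the rest of I_α to 0. The output is the same as when all of I_α is 1, so it is 1. But every I_β contains fewer than |I| ones, a contradiction.

Inputs satisfy |F(g)| ≤ 1 ≤ η|I|. For any other gate, F(g) lies in the union of the sets of its at most two predecessors. So the first gate g with |F(g)| > η|I| has |F(g)| ≤ 2η|I|. The event D(g,F(g)) holds, because fixing irrelevant variables does not change a function.

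*Step 3.* For F as in Step 2 we have |V(F)|^ℓ ≥ |F| > ηK^ℓ. Hence |V(F)| ≥ (1−δ/4)K. Also q^(−|F|) ≤ s^(16ηK) = s^(δK/4).

Summing (1) over all gates and all such F bounds the probability in Step 2 by

O(s^((1−δ)K) · s^(−(1−δ/2)K)) = o(1).

This is a contradiction. ∎

## 5. From formulas to circuits

An *(N,n)-fan*, for n ≥ 2, is a tree consisting of N infinite branches that share only the root. The root and all nodes of depth at least n carry a fixed label Λ.

A fan is described by the bits "a holds on branch i at time j" for 1 ≤ j < n. It is the unfolding of a finite Kripke structure.

**Lemma 8.** Let Φ be a sentence of P with at most c path variables, time width at most w and set width at most m. The truth of Φ on (N,n)-fans is computed by circuits of constant depth and size

O(N^c · 2^(mn) · n^(w+1/2)).

The constants depend only on Φ and AP.

*Proof.* Delete vacuous quantifiers. Let R be the quantifier rank of Φ once U and S are written out. Split an assignment to the free variables of a subformula ψ into two parts.

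- The *head* records the paths, the values of those time variables that are below n, and the sets X ∩ [0,n).
- The *tail* is ([n,∞),<), expanded by the remaining time variables and the sets X ∩ [n,∞).

Call two assignments *equivalent* if their heads are equal and their tails satisfy the same monadic second-order sentences of rank at most R.

Equivalent assignments agree on ψ in every (N,n)-fan. In the Ehrenfeucht–Fraïssé game, Duplicator copies paths and everything below n, and uses her winning strategy on the tails. This preserves all atoms, because labels and ≈ do not vary with time on [n,∞).

The classes do not depend on the input bits, and there are O(1) tail types. If ψ has c′, w′ and m′ free path, time and set variables, it therefore has O(N^c′ n^w′ 2^(m′n)) classes. We build one gate for each subformula and class, computing the common truth value.

*Atoms and connectives.* Atoms are input bits or constants. Connectives need O(1) wires per class.

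*Quantifiers.* For a class of ∃v ψ, choose a representative σ. Take the OR of the distinct gates of ψ that arise from extensions of σ to v. The fan-in is O(N), O(n) or O(2^n), according to the sort of v. Since ∃v ψ has one free variable of that sort fewer than ψ, this uses O(N^c 2^(mn) n^w) wires in total.

*Until.* Let χ = φ U_t ψ. We can choose O(N^c 2^(mn) n^(w−1)) assignments σ to the free variables other than t so that every class of χ contains some σ[t↦i]. Indeed, for i < n the class of σ[t↦i] is determined by i and the class of σ. And there are only O(N^c 2^(mn) n^(w−1)) classes with t ≥ n.

Fix one such σ, and write φ_i, ψ_i and χ_i for the values at t = i. Put

y_i = ⋁_{j≥i} ( ψ_j ∧ ⋀_{i≤j′<j} φ_{j′} ),

so that χ_i = y_{i+1}. The values φ_i and ψ_i with i ≥ n come from only O(1) distinct gates. So each required y_i with i ≥ n is a fixed Boolean function of these gates, and has a constant-size circuit.

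To compute y_0,…,y_n, replace ψ_n by y_n and treat all values beyond position n as 0. Let B = ⌈(n+1)^(1/4)⌉. Set A^0_i = φ_i and Y^0_i = ψ_i. For h = 0,…,3 and i ≤ n, set

A^{h+1}_i = ⋀_{0≤j<B} A^h_{i+jB^h},

Y^{h+1}_i = ⋁_{0≤j<B} ( Y^h_{i+jB^h} ∧ ⋀_{0≤j′<j} A^h_{i+j′B^h} ).

Then A^h_i says that φ holds throughout [i, i+B^h), and Y^h_i says that y_i has a witness in that interval. Thus y_i = Y^4_i. This takes constant depth and O(nB²) = O(n^(3/2)) wires for each σ, which gives the stated bound.

*Since.* The mirror construction computes χ_0,…,χ_n. Each required χ_i with i > n is a fixed function of χ_n and the O(1) tail gates. ∎

## 6. The separations

The second family of witnesses uses four fixed propositions: tag, id, one and zero. Let Taut_k be the HyperQPTL sentence

∀q_1…∀q_k ∃π_1…∃π_k. ⋀_{j≤k} ( X^j tag_{π_j} ∧ G[ (id_{π_j} ↔ id_{π_1}) ∧ (one_{π_j} → q_j) ∧ (zero_{π_j} → ¬q_j) ] ).

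**Proposition 9.**

(i) For k ≥ 2, no set-free sentence of time width less than k is equivalent to Cover_k on fans.

(ii) For k ≥ 1, no sentence of set width less than k is equivalent to Taut_k on fans.

*Proof.* Suppose Φ is such a sentence, with at most c ≥ 1 path variables. Take ℓ from Lemma 7 for δ = 1/(4k). Choose b > 4ℓc, put K = kb, and split [K] into blocks B_1,…,B_k of size b.

By Lemma 7, CL has no constant-depth circuits of size o(s^(kb−b/4)). We obtain such circuits by encoding z in a fan with N = O(s^ℓ) branches. Every input bit of the fan will be a constant or a negated variable.

(i) Let Λ = {a} and n = 1 + ks^b. Identify the times 1,…,n−1 with the pairs (j,β), where j ∈ [k] and β: B_j → [s]. The fan has two kinds of branches.

- For each j there is an auxiliary branch on which a fails exactly at the times (j,·).
- For each variable z_{e,u} there is a branch on which a holds at time (j,β) iff z_{e,u} = 0 and β agrees with u on B_j ∩ V(e).

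A k-tuple of times that contains no time (j,·) is covered by auxiliary branch j. Every other k-tuple contains exactly one time (j,β_j) for each j, and so specifies some α ∈ [s]^K. No auxiliary branch covers it. The branch of z_{e,u} covers it iff z_{e,u} = 0 and u = α|V(e).

Hence Cover_k fails iff CL(z) = 1. Lemma 8, with m = 0 and w = k−1, gives constant-depth circuits for CL of size

O(s^(ℓc) · s^(b(k−1/2))) = o(s^(kb−b/4)).

(ii) Let Λ = ∅, s = 2^h and n = 1 + bh. Identify [s] with {0,1}^h. Cut the times 1,…,bh into b segments of length h. The values of q_j on these segments encode a map B_j → [s]. So q_1,…,q_k together encode an arbitrary α ∈ [s]^K.

For large h we have k < n. Since b > ℓ, we can also give the variables distinct bh-bit identifiers. For each variable z_{e,u} and each j ∈ [k], create a branch labelled as follows.

- The proposition id spells the identifier of z_{e,u}.
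- The proposition tag holds at time j if z_{e,u} = 0, and never otherwise.
- In the segment of each v ∈ B_j ∩ V(e), the propositions one and zero mark the 1-bits and the 0-bits of u(v). Elsewhere both are false.

The conditions on tag and id force π_1,…,π_k to be the k branches of a single variable with z_{e,u} = 0. The remaining conditions say that u = α|V(e).

Hence Taut_k fails iff CL(z) = 1. Lemma 8, with m = k−1, gives constant-depth circuits for CL of size

s^(ℓc) · s^(b(k−1)) · (log s)^O(1) = o(s^(kb−b/4)). ∎

**Proof of Theorem 1.** The first strict inclusions in (a) and (b) are from [3]. The unions are given by Proposition 6 and (T2), and Q_0 = FO[<,E] by (T1).

Cover_{r+2} belongs to L_{r+1}. By (T3) and Proposition 9(i), it is not expressible in H_r, and hence not in L_r.

Taut_{m+1} has m+1 propositional quantifiers. By Proposition 9(ii), it is not expressible with set width m, even using ≈. This proves (c), both for trace sets and for trees. ∎

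### No finite basis

An *MPL[E]-definable modality* is a set-free formula C(t,π̄) of P that may also contain placeholder atoms R_i(t′,π̄′). Each placeholder has one time argument and any number of path arguments.

To apply C to temporal formulas φ_i, read t as the current time. Read R_i(t′,π̄′) as "φ_i holds at time t′ when its designated path variables are assigned π̄′". All other variables of φ_i keep their values. Until, since, the path quantifiers, knowledge and distributed knowledge all have this form.

**Proof of Theorem 2.** Suppose each added modality uses at most v ≥ 1 time variables. Translate the extended logic into P by substitution, renaming bound variables to avoid capture.

The translation of a temporal subformula has only its current-time variable and the r registers as free time variables. A subformula arising inside a defining formula C has at most the v time variables of C and the r registers free. So the time width is at most r+v.

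By Proposition 9(i), the FO[<,E] property Cover_{r+v+1} is not expressible. ∎

The same proof covers infinite families of modalities with a common bound v.

### Common knowledge

Let 𝒜 be a family of subsets of AP. The formula C_{𝒜,π}φ says that φ holds now for every path reachable from π by a finite chain of the relations obs_A with A ∈ 𝒜.

**Proposition 10.** Cover_2 is not expressible in H_0 extended with common knowledge.

*Proof.* Suppose φ expresses it. Consider fans with N branches and Λ = {a}. The *state* at time i lists the truth values at i of all subformulas of φ and of the formulas obs_A, under all path assignments. There are at most 2^(N^O(1)) states.

Suppose two fans have the same state at a time i ≥ 1. Splice them branch by branch, using the first through time i and the second afterwards. The spliced fan has the states of the first fan through time i, and those of the second from time i on.

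This follows by induction on formulas, treating the formulas obs_A first. Connectives, path quantifiers and common knowledge depend only on values at the same time. An until formula depends on times after i only through its value at i. The same holds for a since formula and times before i.

Now let N be even. Form a family 𝓕 by choosing one set from each complementary pair of (N/2)-element subsets of [N]. There are 2^(binom(N,N/2)/2) such families. Any two members of one family intersect, while the union of two different families contains a complementary pair.

Given 𝓕, build a fan in which the sets of branches carrying a at times 1, 2, … are the members of 𝓕, then [N], then the members of 𝓕 again, and then [N] forever. This fan satisfies Cover_2.

For large N, two different families give the same state at the middle position. Their splice satisfies φ but violates Cover_2. ∎

## 7. No substitute for the equal-level predicate

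On trace sets, call a predicate *label-independent* if its truth on points (τ_1,i_1),…,(τ_h,i_h) depends only on i_1,…,i_h and on which of the traces are equal. On trees, call it label-independent if it depends only on the nodes and the unlabelled tree. No definability or computability is assumed.

**Proof of Theorem 3.** Suppose one of the three equalities holds. Then the predicate logic in question has a sentence Ψ equivalent to

∃π∃π′. F(a_π ∧ b_{π′}).

We define E(x,y) from Ψ. Replace "a holds at z" by z = x, replace "b holds at z" by z = y, and replace all other label tests by false.

On trees, the resulting formula evaluates Ψ on the tree relabelled with a only at x and b only at y. So it holds iff x and y are on the same level.

On trace sets, also relativise all quantifiers to the traces of x and y. The formula then evaluates Ψ on one or two traces with a single a and a single b. If there are two traces, they remain distinct after relabelling, so the predicates in ℛ keep their meaning. Again the formula defines E.

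Thus FO[<,ℛ], S1S[ℛ] or MPL[ℛ] contains FO[<,E], S1S[E] or MPL[E], respectively. In the first and third cases it expresses the bisimulation-invariant property Cover_2, which is outside HyperCTL\*. The second case contradicts HyperQPTL < S1S[E] [1]. ∎

## 8. Satisfiability

**Proof of Theorem 4(a).** Let Φ have k path quantifiers, all existential. We may assume k ≥ 1. Let U_Λ be the tree with root label Λ in which every node has exactly one child of each label. We claim that Φ is satisfiable iff U_Λ ⊨ Φ° for some Λ.

If U_Λ ⊨ Φ°, then U_Λ^(k) ⊨ Φ by Lemma 5.

Conversely, let T ⊨ Φ, and let Λ be the root label of T. The tree T embeds in T^(k) and the path quantifiers are existential, so T^(k) ⊨ Φ. Hence T ⊨ Φ°. Map each path of T to the path of U_Λ with the same trace. This map preserves all labels and all true ≈ atoms. By the positivity statement of Lemma 5, U_Λ ⊨ Φ°.

A path of U_Λ is a tuple of sets of natural numbers, and ≈_t is agreement through time t. So "U_Λ ⊨ Φ°" is a sentence of S1S, which is decidable by Büchi's theorem. ∎

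**Proof of Theorem 4(b).**

*Hardness.* It is Σ¹₁-complete to decide whether a finite set of tiles can tile ℕ×ℕ with a designated tile τ occurring infinitely often in column 0 [16]. Use a proposition o and one proposition for each tile. Consider

( ∃π. G(o_π ∧ ∃π′. X¬o_{π′}) ) ∧ ∀π_1∀π_2. ψ,

with HyperCTL\* semantics, so that π′ branches from π. The formula ψ is the conjunction of three LTL conditions.

1. Whenever o fails on π_1, it also fails at the next step. Moreover, π_1 then carries exactly one tile, which matches its next tile vertically.
2. X¬o_{π_1} → GF τ_{π_1}.
3. If F(o_{π_1} ∧ X(¬o_{π_1} ∧ o_{π_2} ∧ X¬o_{π_2})) holds, then whenever o fails on π_1, its tile matches horizontally the tile on π_2 one step later.

In a model, choose a witness π′ for each time i. It satisfies o exactly through time i. Place its tile at time i+1+j in cell (i,j). Conditions 1–3 make this a recurring tiling.

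Conversely, a recurring tiling gives a model. Take one path labelled o and attach column i as a branch below its node of depth i.

*Membership.* Let φ be an ∃\*∀\* sentence of length D in negation normal form, and number its existential subformulas. An *index* is a sequence

σ = (j_1,i_1)…(j_h,i_h), with 0 ≤ h ≤ D, all j_l ∈ [D], and 0 ≤ i_1 ≤ … ≤ i_h.

A *comb* is a family of infinite words p_σ over ℕ × 2^AP, one for each index, such that p_{σ(j,i)} agrees with p_σ through time i. The nonempty prefixes of these words form a labelled tree.

The paths of this tree are exactly the words p_σ. To see this, let W_σ be the set of words whose index extends σ. We show by downward induction on the length of σ that W_σ is topologically closed. It consists of p_σ and the closed sets W_{σ(j,i)}. There are finitely many of these sets for each i, and their members agree with p_σ through time i. So a convergent sequence in W_σ either has infinitely many terms in one of these sets or converges to p_σ.

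Suppose T ⊨ φ. For the empty index choose any path of T. Let p_{σ(j,i)} be a witness for the j-th existential subformula at time i, where its enclosing variables are assigned the paths indexed by the nonempty prefixes of σ. If this assignment does not fit the subformula, or there is no witness, use p_σ.

These paths span a countable subtree, and they form a comb once its nodes are numbered. The subtree satisfies φ, by induction on subformulas. The required existential witnesses are present, and subformulas with only universal quantifiers are preserved in subtrees.

So φ is satisfiable iff there exist a comb and a truth table that obeys the semantic clauses and makes φ true. The table is indexed by subformulas, tuples of indices and times. Both objects are countable, and the conditions on them are arithmetical. This is a Σ¹₁ statement. ∎

## References

1. N. Coenen, B. Finkbeiner, C. Hahn, J. Hofmann. The hierarchy of hyperlogics. LICS 2019. arXiv:2005.05934.
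2. B. Finkbeiner, M. Zimmermann. The first-order logic of hyperproperties. STACS 2017.
3. L. Bozzelli, B. Maubert, S. Pinchinat. Unifying hyper and epistemic temporal logics. FoSSaCS 2015.
4. E. Bartocci, T. Ferrère, T. Henzinger, D. Nickovic, A. Oliveira da Costa. Flavours of sequential information flow. arXiv:2105.02013.
5. M. Chalupa, T. Henzinger, A. Oliveira da Costa. Flavors of quantifiers in hyperlogics. FSTTCS 2025.
6. A. Bombardelli, L. Bozzelli, C. Sánchez, S. Tonetta. Unifying asynchronous logics for hyperproperties. FSTTCS 2024.
7. F. Moller, A. Rabinovich. On the expressive power of CTL\*. LICS 1999.
8. M. Fortin, L. Kuijer, P. Totzke, M. Zimmermann. HyperLTL satisfiability is highly undecidable, HyperCTL\* is even harder. LMCS 21(1), 2025.
9. B. Rossman. On the constant-depth complexity of k-clique. STOC 2008.
10. K. Amano. k-Subgraph isomorphism on AC⁰ circuits. Computational Complexity 19, 2010.
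11. Y. Li, A. Razborov, B. Rossman. On the AC⁰ complexity of subgraph isomorphism. SIAM J. Comput. 46, 2017.
12. A. Abboud, K. Bringmann, H. Dell, J. Nederlof. More consequences of falsifying SETH and the Orthogonal Vectors conjecture. STOC 2018.
13. T. Choudhury, N. Limaye, K. Sreenivasaiah, S. Srinivasan. New and improved concrete lower bounds for Orthogonal Vectors. arXiv:2607.23799.
14. N. Chukhin. Exhaustive search is hard to beat in constant depth for Hyperclique and Orthogonal Vectors. arXiv:2611.06231.
15. J. Håstad. Almost optimal lower bounds for small depth circuits. STOC 1986. For the decision-tree form, see P. Beame, A switching lemma primer, 1994.
16. D. Harel. Recurring dominoes: making the highly undecidable highly understandable. Annals of Discrete Mathematics 24, 1985.
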